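\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\P{\mathcal P}
\def\CC{\mathcal C}
\def\B{\mathcal B}
\def\SS{\mathcal S}
\def\T{\mathbb T}
\def\1{{\bf 1}}

\begin{document}
\title{Almost equal and small Chen's primes in the ternary Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every large odd multiple $n$ of $3$ is a sum of three Chen's primes, each within $n^{39/40}$ of $n/3$. Using the zero-free half-plane for Dirichlet $L$-functions, we also show that all but $O(x^{1/6})$ integers $m\le x$ with $m\equiv4\pmod 6$ are the sum of a Chen's prime and a prime $p$ for which $p+2$ has a bounded number of prime factors.
\end{abstract}
\maketitle

\section{Introduction}

Write $\P$ for the set of primes, and $\P_k^{(2)}$ for the set of $p\in\P$ such that $p+2$ has at most $k$ prime factors, counted with multiplicity. Chen \cite{Chen} showed that $\P_2^{(2)}$ is infinite, and its members are called Chen's primes.

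Vinogradov's three primes theorem has often been studied with summands of this kind. Let $n$ be a large odd multiple of $3$. Tolev \cite{Tol} solved
\begin{equation}\label{main}
n=p_1+p_2+p_3
\end{equation}
with $p_1\in\P_2^{(2)}$, $p_2\in\P_5^{(2)}$ and $p_3\in\P_7^{(2)}$. Li and Pan \cite{LP} solved it with Chen's primes $p_1,p_2$ and with $p_3\in\P_{k_0}^{(2)}$, for some constant $k_0$. Matom\"aki \cite{Mat} obtained $k_0=7$, and Matom\"aki and Shao \cite{MS} obtained $k_0=2$. Grimmelt and Ter\"av\"ainen \cite{GrT} then proved that, for a small $\delta>0$, all but $O(x^{1-\delta})$ integers $m\le x$ with $m\equiv 4\pmod 6$ are sums of two Chen's primes.

The value $k_0=1$ would give infinitely many twin primes, so we ask instead where the summands can be placed. Unrestricted primes can be taken within $n^{11/20+\epsilon}$ of $n/3$ \cite{MMS}. Halupczok \cite{Hal} solved (\ref{main}) with $p_1\in\P_2^{(2)}$ and $p_2\in\P_3^{(2)}$ in short intervals, but with no condition on $p_3+2$. Our first result localizes three Chen's primes.

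\begin{Thm}\label{T1}
Every sufficiently large odd $n$ with $3\mid n$ has a representation \eqref{main} in Chen's primes satisfying
$$|p_i-n/3|\le n^{39/40}\qquad(i=1,2,3).$$
Moreover, for any $A>0$, all but $O_A(x^{39/40}(\log x)^{-A})$ integers $m\equiv4\pmod 6$ in $[x,x+x^{39/40}]$ are sums of two Chen's primes lying within $m^{39/40}$ of $m/2$.
\end{Thm}

For comparison, the known exponents for finding even one Chen's prime in a short interval are about $0.97$; Wu \cite{Wu} obtained $0.971$.

Our second result says that in the theorem of Li and Pan one of the Chen's primes can be prescribed almost at will.

\begin{Thm}\label{T2}
There is an absolute constant $k_0$ such that all but $O(x^{1/6})$ integers $m\le x$ with $m\equiv4\pmod 6$ are of the form $p_2+p_3$ with $p_2\in\P_2^{(2)}$ and $p_3\in\P_{k_0}^{(2)}$.

Consequently, if $n$ is a large odd multiple of $3$, then \eqref{main} is soluble in such $p_2,p_3$ for all but $O(n^{1/6})$ Chen's primes $p_1<n$ with $p_1\equiv5\pmod 6$. In particular one may take $p_1\ll n^{1/6}(\log n)^2$.
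\end{Thm}

Theorem \ref{T2} depends on the theorem of the recent preprint \cite{OAI} that no Dirichlet $L$-function vanishes in $\Re s>7/8$. Theorem \ref{T1} does not. With the same input, Pintz and Alth\"ofer \cite{PA} and Li and Liu \cite{LL} obtained the exponents $7/12+\epsilon$ and $1/2+\epsilon$ for sums of two unrestricted primes. We have not been able to combine the exponent $1/6$ with $k_0=2$, and our $k_0$ is large.

Several ideas are borrowed. The replacement of Chen's minorant by a non-negative model comes from \cite{GrT}. Lemma \ref{minor} adapts to short intervals the method of Mikawa \cite{Mik} and Matom\"aki \cite{Mat}. For Theorem \ref{T2} we form an exponential sum over the exceptional set, as in \cite{BKW}, and use Harman's sieve \cite{Har} with a minorant of the kind studied in \cite{DFI,FM}. The key step there is Lemma \ref{sparse}, which reduces an average over an arbitrary sparse set of shifts to an average over an arithmetic progression.

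Sections 2 and 3 contain the minor and major arc estimates. The two theorems are deduced in Sections 4 and 5.

\section{The Minor Arcs}

Let $X$ be large, let $\epsilon>0$ be a small constant, and put
$$L=\log X,\quad H=X^{39/40},\quad D=X^{19/40-4\epsilon},\quad w=e^{\sqrt L},\quad z=X^{1/10},\quad y=2X^{3/10}.$$
The constant $A$ is arbitrarily large, and $C$ denotes constants independent of $A$. The letter $I$ denotes an interval of length $H$ in $[X,3X]$. Write $\T=\mathbb R/\mathbb Z$ and $\hat u(\alpha)=\sum_nu(n)e(n\alpha)$. An integer is \emph{$t$-rough} if it has no prime factor below $t$, and $\rho(n,t)$ is the indicator of this property. Put
$$V(t)=\prod_{p<t}(1-1/p),\qquad \nu(n)=\rho(n,w)\rho(n+2,w).$$
Standard bounds for divisor sums in short intervals are used freely.

Suppose that for each $p<w$ we exclude a set $\Omega_p$ of at most $\min(4,p-1)$ residue classes. Fix $0<c\le1/100$. The fundamental lemma \cite[Lemma 6.8]{FI} gives weights $|\xi_r^\pm|\le1$, supported on squarefree $r\le X^c$ composed of primes below $w$, such that the sums
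$$\sum_r\xi_r^\pm\,\1_{n\bmod p\,\in\,\Omega_p\text{ for all }p\mid r}$$
bound the indicator of the surviving set from above and below. Their main terms have relative error $O(L^{-A})$ for any density of bounded dimension. Consider a progression with $w$-rough modulus (possibly $1$) and with $T\ge X^{1/3}$ terms. On it the difference of the two bounds has sum $O(TL^{-A})$ and sum of squares $O(TL^C)$. By H\"older's inequality, we may replace the indicator by its upper bound with error $O(TL^{-A})$, provided that the rest of the summand has fourth moment $O(TL^C)$. We call this \emph{pre-sieving at level $X^c$}.

Chen's switching argument involves the function
$$\Psi(n)=\sum_{\substack{p_1p_2p_3=n,\ p_1p_2^2\le 3X\\ z\le p_1<p_2,\ p_2\ge y}}\gamma(p_1),\qquad
\gamma(p)=\begin{cases}1/2&\text{if }p<y,\\1&\text{if }p\ge y.\end{cases}$$
Consider convolutions $\sum_{ab=n}u_av_b$ with $a\asymp M$, $b\asymp N$, $MN=X$, and coefficients bounded by $\tau^CL^C$. Such a convolution is of \emph{type I} if $M\ll X^{1/3}$ and $v_b$ is $1$ or $\log b$ on an interval. It is of \emph{type II} if $X^{1/3}\ll N\le M$. On $I$, the function $\Psi$ is a sum of $O(L)$ convolutions of type II. By Vaughan's identity, $\Lambda$ is a sum of $O(L^C)$ convolutions of the two types. In Lemmas \ref{minor} and \ref{BV} we may replace $\1_\P$ by $\Lambda/\log(\inf I)$, since this causes a total error $O(X^{0.96})$.

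Let $B$ be large in terms of $A$, put $\theta_0=X^{1+\epsilon}/H^2$, and define
$$\mathfrak M=\{\alpha\in\T:\ \|q\alpha\|\le\theta_0\text{ for some }1\le q\le L^B\},\qquad\mathfrak m=\T\setminus\mathfrak M.$$

\begin{Lem}\label{dio}
Suppose that $U\ge X^\epsilon$, $1\le S,W\le X$ and $USW^2\gg H^2/X$. Then for $\alpha\in\mathfrak m$,
$$\sum_{s\le S}\sum_{d\le W}\tau(s)^C\min(U,\|\alpha sd^2\|^{-1})\ll USWL^{-A}.$$
\end{Lem}

\begin{proof}
By Cauchy's inequality we may omit $\tau(s)^C$. We use Vinogradov's lemma in the form \cite[Lemma 3.2]{GT}: if $\|\beta l\|\le\sigma\le\delta/4$ for at least $\delta T$ integers $1\le l\le T$, where $\delta<1/2$, then $\|q\beta\|\ll\sigma\delta^{-O(1)}/T$ for some $1\le q\ll\delta^{-O(1)}$.

Let $\delta=L^{-A}$ and $\sigma=1/(\delta U)$, and suppose that the sum exceeds $2\delta USW$. Then for at least $\delta S/2$ values of $s$ there are at least $\delta W/2$ values of $d$ with $\|\alpha sd^2\|\le\sigma$. Fix such an $s$. The equation $d_1^2+d_2^2=d_3^2+d_4^2$ has $O(W^2L)$ solutions with $d_i\le W$. So $\|\alpha sl\|\le2\sigma$ for $\gg\delta^4W^2/L$ integers $l\le2W^2$. Hence $\|q_s\alpha s\|\le\sigma L^{O_A(1)}/W^2$ for some $q_s\le L^{O_A(1)}$. Choose the most frequent value of $q_s$ and apply Vinogradov's lemma in the variable $s$. We obtain $q\le L^{O_A(1)}$ with $\|q\alpha\|\le L^{O_A(1)}/(USW^2)$, so $\alpha\in\mathfrak M$.
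\end{proof}

Call an odd integer $d$ \emph{flexible} if for every $Y\in[X^{0.305},D]$ we can write $d=d_1d_2$ with $d_1\le Y$ and $d_2\le DX^\epsilon/Y$.

\begin{Lem}\label{minor}
Let $\psi\in\{\1_\P,\Psi\}$, and let $|\lambda_d|\le1$ be supported on flexible integers. Then for $\alpha\in\mathfrak m$,
$$\sum_{n\in I}\psi(n)e(n\alpha)\sum_{d\mid n\pm2}\lambda_d\ll HL^{-A},\qquad \sum_{n\in I}\nu(n)e(n\alpha)\ll HL^{-A}.$$
\end{Lem}

\begin{proof}
For a convolution of type I, we sum over $b$ first and put $s=ad$. This gives the bound
$$L^C\sum_{s\le X^{0.81}}\tau(s)^C\min(H/s,\|\alpha s\|^{-1}),$$
which is acceptable by dyadic subdivision and Lemma \ref{dio} with $W=1$. After pre-sieving, the same bound applies to the sum involving $\nu$.

For a convolution of type II, take $Y=\min(D,NX^{-1/40-\epsilon})$ and fix one factorization $d=d_1d_2$ of each $d$. Let $\Sigma$ be the part of the sum with $W/2<d_1\le W$, where $W\le Y$. Put $J=NH/(XW)\ge X^\epsilon$, so that $MW=H/J$. By Cauchy's inequality,
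$$|\Sigma|^2\ll\frac{HL^C}{J}\sum_{\substack{W/2<d_1\le W\\ d_1\text{ odd}}}\ \sum_{a\asymp M}\bigg|\sum_{\substack{b,\,d_2\\ ab\in I,\ d_1d_2\mid ab\pm2}}v_b\lambda(d_1,d_2)e(ab\alpha)\bigg|^2,$$
where $|\lambda(d_1,d_2)|\le1$. Expand the square, with variables $b,b',d_2,d_2'$. Since $(a,d_1)=1$ and $ab,ab'\in I$, we have $b'=b+jd_1$ with $j\ll J$. The terms with $j=0$ contribute $O(H^2L^C/J)$ to $|\Sigma|^2$.

Suppose that $j\ne0$, and put $l=[d_2,d_2']$. By the choice of $Y$,
$$Wl\le D^2X^{2\epsilon}/Y\ll X^{-2\epsilon}H/N.$$
The variable $a$ runs over at most one class modulo $d_1l$, in an interval of length $O(H/N)$. Also $\sum_b|v_bv_{b+jd_1}|\ll NL^C$. So the terms with $j\neq0$ and $l\asymp R$ contribute
$$\ll\frac{HNL^C}{J}\sum_{d_1\le W}\sum_{1\le s\ll JR}\tau(s)^C\min\Big(\frac H{NWR},\frac1{\|\alpha sd_1^2\|}\Big),$$
where $s=|j|l$. Since $\frac{H}{NWR}\cdot JR\cdot W^2=H^2/X$, Lemma \ref{dio} bounds this by $H^2L^{C-A}$.
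\end{proof}

We turn to the estimate needed for Theorem \ref{T2}. Let $\eta>0$ be a small constant, on which implied constants may depend, and put
$$Z=X^{1/6-\eta},\qquad z_0=X^{\eta^2},\qquad Q=z_0^{1/100},\qquad K=\lceil X^{1/6}\rceil.$$
Let $E$ be any set of $K$ integers in $[4X,5X]$, and let $G(\alpha)=K^{-1}\sum_{m\in E}e(m\alpha)$. Let $\mathfrak N$ be the union of the arcs $|\alpha-c/q|\le Q^3/X$ with $q\le Q$ and $(c,q)=1$, and let $\mathfrak n=\T\setminus\mathfrak N$. By Perron's formula, the zero-free half-plane \cite{OAI} gives
\begin{equation}\label{qrh}
\sum_{p\le t}\chi(p)p^{is}\log p=\1_{\chi=\chi_0}\frac{t^{1+is}}{1+is}+O(t^{8/9})
\end{equation}
for characters of modulus at most $X$, real $|s|\le X^7$, and $z_0\le t\le X$.

\begin{Lem}\label{sparse}
Let $z_0\le N\le Z$ and $M=X/N$. Let $\B$ be the set of primes in a subinterval of $[N,2N]$, and let $u_a\ll1$ be supported on $a\asymp M$. Put $T(\alpha)=\sum_{b\in\B}\hat u(b\alpha)$. Then, uniformly in $\beta$,
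$$\mathcal I:=\int_{\mathfrak n}|T(\alpha)|^2|G(\beta-\alpha)|^2\,d\alpha\ll XQ^{-1/10}.$$
\end{Lem}

\begin{proof}
Write $\Xi(\alpha)=|G(\beta-\alpha)|^2=\sum_{|l|\le X}r_le(l\alpha)$. Then $0\le\Xi\le1$, $r_0=1/K$ and $\sum|r_l|\le1$. Put $\Theta=\1_{\mathfrak n}\Xi|T|^2$. For a function $R$ on $\T$, let $R_b(\alpha)=b^{-1}\sum_{j\bmod b}R((\alpha+j)/b)$. This operation is adjoint to the substitution $\alpha\mapsto b\alpha$. Hence
$$\mathcal I=\sum_{b\in\B}\int_\T\hat u\cdot(\1_{\mathfrak n}\Xi\overline T)_b\le\int_\T|\hat u|\sum_{b\in\B}\Xi_b^{1/2}\Theta_b^{1/2}.$$
Applying Cauchy's inequality to the sum and then to the integral, we get
$$\mathcal I^2\ll M\int_\T\sum_{b'\in\B}\Xi_{b'}\sum_{b\in\B}\Theta_b=M\int_\T\Theta(\alpha)\sum_{b,b'\in\B}\Xi_{b'}(b\alpha)\,d\alpha.$$
The function $\Xi_{b'}(\alpha)=\sum_tr_{b't}e(t\alpha)$ is non-negative. So we may extend the sum over $b$ to all integers, with Fej\'er weights of length $\lceil4N\rceil$. This gives
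$$\sum_{b\in\B}\Xi_{b'}(b\alpha)\ll N\sum_t|r_{b't}|(1+N\|t\alpha\|)^{-2}.$$
A non-zero integer of size $O(X)$ has $O(1)$ divisors in $\B$. Therefore $\sum_{b'}\sum_{t\ne0}|r_{b't}|\ll1$ and $\int_\T|T|^2\ll X$. With $Y=Q^{1/4}$, it follows that
\begin{equation}\label{reduce}
\mathcal I^2\ll X\Big(\frac NK\mathcal I+\frac X{Y^2}+\max_{1\le t\le M}\mathcal J_t\Big),\qquad
\mathcal J_t=\int_{\substack{\alpha\in\mathfrak n\\ \|t\alpha\|\le Y/N}}|T(\alpha)|^2d\alpha.
\end{equation}
As $N/K\le X^{-\eta}$, it suffices to prove that $\mathcal J_t\ll X^{1+o(1)}/Y$.

We may delete from $\B$ the $O(1)$ primes dividing $t$, at a cost of $O(M)$. Each $\alpha$ in the range of $\mathcal J_t$ has the form $c/q+\theta$ with $q\mid t$, $(c,q)=1$ and $|\theta|\le Y/(tN)$. If $q\le Q$, then also $|\theta|>Q^3/X$. There are $X^{o(1)}$ choices of $q$, so we fix one. We treat $\theta>0$, the other sign being symmetric. Put $v_0=Q^3/M$ if $q\le Q$, and $v_0=0$ otherwise. Define
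$$\Gamma(c,v)=\hat u(c/q+v)\1_{v_0<v\le2Y/t},\qquad
\tilde\Gamma(\chi,s)=\sum_{c\bmod q}\overline\chi(c)\int_0^\infty\Gamma(c,v)v^{-1/2-is}dv.$$
In the range considered, $T(c/q+\theta)=\sum_{b\in\B}\Gamma(bc,b\theta)$. By Plancherel's theorem on $(\mathbb Z/q\mathbb Z)^\times\times\mathbb R_{>0}$, the contribution to $\mathcal J_t$ is at most
\begin{equation}\label{mellin}
\frac1{2\pi\phi(q)}\sum_{\chi\bmod q}\int_{\mathbb R}|\tilde\Gamma(\chi,s)|^2\Big|\sum_{b\in\B}\chi(b)b^{-1/2+is}\Big|^2ds.
\end{equation}
Without the last factor, this expression equals $\sum_{(c,q)=1}\int|\Gamma(c,v)|^2dv$. That is $O(YM)$, because the arcs involved cover each point of $\T$ only $O(Y)$ times.

Integration by parts gives $\tilde\Gamma\ll X^3/|s|$, so the range $|s|>X^7$ contributes $O(1)$. Suppose that $|s|\le X^7$, and that $\chi\ne\chi_0$ or $|s|>Y$. Then the sum over $b$ is $O(N^{1/2}/Y)$ by (\ref{qrh}), and these terms contribute $O(X/Y)$.

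Finally let $\chi=\chi_0$ and $|s|\le Y$. Estimating trivially for $v\le1/M$ and integrating by parts for larger $v$, we find that
$$\int_{v_0<v\le2Y/t}e(av)v^{-1/2-is}dv\ll YM^{-1/2}(1+Mv_0)^{-1/2}\qquad(a\asymp M).$$
The Ramanujan sums satisfy $\sum_{a\asymp M}|c_q(a)|\ll M\tau(q)$. So this part of (\ref{mellin}) is
$$\ll\frac{XY^3\tau(q)^2}{\phi(q)(1+Mv_0)}\ll\frac{X^{1+o(1)}Y^3}Q=\frac{X^{1+o(1)}}Y.\qedhere$$
\end{proof}

\section{The Major Arcs}

Let $x=\inf I$. The densities of $\1_\P$ and $\Psi$ on $I$ are
$$\delta(\1_\P)=\frac1{\log x},\qquad\delta(\Psi)=\sum_{p_1,p_2}\frac{\gamma(p_1)}{p_1p_2\log(x/p_1p_2)},$$
where $p_1,p_2$ are restricted as in the definition of $\Psi$.

\begin{Lem}\label{BV}
For $\psi\in\{\1_\P,\Psi\}$ and $|\theta|\le\theta_0$,
$$\sum_{r\le X^{19/40-2\epsilon}}\tau(r)^C\max_{(c,r)=1}\bigg|\sum_{\substack{n\in I\\ n\equiv c\ (r)}}\psi(n)e(n\theta)-\frac{\delta(\psi)}{\phi(r)}\int_Ie(t\theta)\,dt\bigg|\ll HL^{-A}.$$
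\end{Lem}

\begin{proof}
Each maximum is $O(HL/r)$, so Cauchy's inequality removes $\tau(r)^C$. Expand in characters, and let $B'$ be large in terms of $A$.

For conductors up to $L^{B'}$, split $I$ into intervals of length $\asymp X^{0.94}$. On each of them $e(n\theta)$ is constant up to $O(X^{-1/200})$. Apply the Siegel--Walfisz theorem for intervals $[t,t+h]$ with $t^{3/4}\le h\le t$, which is contained in \cite{PPS}. For $\Psi$ we apply it to the variable $p_3\gg X^{1/3}$. This produces the main term with an acceptable error. The condition $(n,r)=1$ is harmless here, since $\psi$ is supported on $z$-rough numbers.

For the other characters, write $r=r'q$ with $q$ the conductor. It is enough to bound
\begin{equation}\label{large}
\frac1R\sum_{q\asymp R}\ \sideset{}{^*}\sum_{\chi\bmod q}\bigg|\sum_{\substack{n\in I\\(n,r')=1}}\psi(n)\chi(n)e(n\theta)\bigg|
\end{equation}
for $L^{B'}\le R\le X^{19/40-2\epsilon}$, uniformly in $r'$. The coprimality condition is vacuous for primes, and for $\Psi$ it can be absorbed in $u_a$ and $v_b$. By the P\'olya--Vinogradov inequality, a convolution of type I with $M\le X^{1/10}$ contributes $\ll L^CMR^{3/2}(1+H\theta_0)\ll X^{0.9}$.

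In all other convolutions $M,N\gg X^{1/10}$. Put $\Delta=X^{-1/40-\epsilon}$, and cover the region $ab\in I$ by $O(\Delta^{-2}H/X)$ boxes with sides $\Delta M$ and $\Delta N$. On a box with corner $(a_0,b_0)$ we have $\theta(a-a_0)(b-b_0)\ll X^{-\epsilon}$. So Taylor expansion separates the variables in $e(ab\theta)$ at bounded cost. Perron's formula removes the condition $ab\in I$ at the cost of a factor $L$. The large sieve, applied on each box, now bounds the contribution to (\ref{large}) by
\begin{multline*}
\frac{HL^C}{\Delta^2XR}(R^2+\Delta M)^{1/2}(R^2+\Delta N)^{1/2}(\Delta^2X)^{1/2}\\
\ll HL^C\Big(\frac R{\Delta X^{1/2}}+\frac1{(\Delta X^{1/10})^{1/2}}+\frac1R\Big)\ll HL^{C-B'}.\qedhere
\end{multline*}
\end{proof}

\begin{Lem}\label{major}
Let $\SS$ consist of the integers in a given class modulo $q\le L^B$ which avoid, for each $p<w$, the class $0$ and at most three other given classes. Let $\mathfrak d$ be its density, and let $|\theta|\le\theta_0$. For any interval $J\subset I$,
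\begin{equation}\label{count}
\sum_{n\in J\cap\SS}e(n\theta)=\mathfrak d\int_Je(t\theta)\,dt+O(HL^{-A}).
\end{equation}
If $\psi\in\{\1_\P,\Psi\}$, and $|\lambda_d|\le1$ is supported on $w$-rough $d\le D$, then
$$\sum_{n\in I\cap\SS}\psi(n)e(n\theta)\sum_{d\mid n\pm2}\lambda_d=\frac{\delta(\psi)}{V(w)}\sum_d\frac{\lambda_d}{\phi(d)}\sum_{n\in I\cap\SS}e(n\theta)+O(HL^{-A}).$$
\end{Lem}

\begin{proof}
We may assume that $\SS$ is not empty. The fundamental lemma on intervals of length $X^{0.94}$ gives (\ref{count}). For $p\nmid q$, let $\Omega_p$ be the set of excluded non-zero classes. As $\psi$ is supported on $w$-rough numbers, only these classes need to be sifted out. Pre-sieve them at level $X^\epsilon$, and apply Lemma \ref{BV} to the moduli $qrd$. The main term is
$$\delta(\psi)\sum_d\frac{\lambda_d}{\phi(d)}\cdot\frac1{\phi(q)}\prod_{p<w,\ p\nmid q}\Big(1-\frac{|\Omega_p|}{p-1}\Big)\cdot\int_Ie(t\theta)\,dt.$$
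The middle factor equals $\mathfrak d/V(w)$, and (\ref{count}) finishes the proof.
\end{proof}

The next two lemmas serve Theorem \ref{T2}. Let $h$ be the indicator of any set of integers in $[X,2X]$, and put
\begin{equation}\label{gdef}
g(n)=\frac1K\sum_{m\in E}h(m-n).
\end{equation}
Then $0\le g\le1$, the support of $g$ lies in $[2X,4X]$, and $|\hat g|=|G||\hat h|$.

\begin{Lem}\label{typeI}
Let $\sigma$ be supported on $[2X,4X]$, with total variation $O(1)$. Then
$$\sum_{\substack{r\le X^{7/12-\eta}\\ r\ w\text{-rough}}}\tau(r)^C\max_b\bigg|\sum_{n\equiv b\ (r)}g\nu\sigma(n)-\frac1r\sum_ng\nu\sigma(n)\bigg|\ll XL^{-A}.$$
\end{Lem}

\begin{proof}
Pre-sieve $\nu$ at level $X^{\eta/2}$. We must then compare the sum of $g\sigma$ over a class modulo $rr'$ with $1/r$ times its sum over the corresponding class modulo $r'$. Here $r'\le X^{\eta/2}$ has only prime factors below $w$, and at most $\tau(r')$ classes occur for each $r'$. Detect the classes by additive characters. The reduced fractions $c/q$ with $q<w$ cancel in the comparison, because such a divisor $q$ of $rr'$ divides $r'$. Since $\int_\T|\hat\sigma|\ll L$, it suffices to prove that
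\begin{equation}\label{tail}
\frac1T\sum_{T\le q<2T}\tau(q)^C\sum_{\substack{c\bmod q\\(c,q)=1}}|G(c/q-\theta)\hat h(c/q-\theta)|\ll XL^{-A}
\end{equation}
for all $\theta$ and all $w\le T\le X^{7/12-\eta/2}$.

Let $\tau_T$ be the largest number of divisors below $2T$ of a positive integer $l\le X$. Then $\tau_T\ll X^{o(1)}$. By Rankin's trick, also
$$\tau_T\ll T^{3/4}\max_{l\le X}\prod_{p\mid l}(1-p^{-3/4})^{-1}\ll T^{3/4}\exp(O(L^{1/4}))\ll T^{4/5}.$$
Orthogonality gives $\sum_{q<2T}\sum_{c\bmod q}|G(c/q-\theta)|^2\ll T^2/K+T\tau_T$. By Cauchy's inequality and the large sieve for $\hat h$, the left side of (\ref{tail}) is
$$\ll T^{o(1)}(K^{-1}+\tau_T/T)^{1/2}(T+X^{1/2})X^{1/2}.$$
This is $O(Xw^{-1/11})$ if $T\le X^{1/2}$, and $O(X^{1-\eta/3})$ otherwise.
\end{proof}

We use Heath-Brown's approximation \cite{HB} to $\Lambda$, namely
$$\Lambda_Q(n)=\sum_{q\le Q}\frac{\mu(q)}{\phi(q)}c_q(n)=\sum_{k\mid n}\ell_k,\qquad
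\ell_k=k\sum_{q\le Q,\ k\mid q}\frac{\mu(q)\mu(q/k)}{\phi(q)}\ll L^2.$$

\begin{Lem}\label{typeII}
Let $(a_i)$ be a finite family of $z_0$-rough integers, in which each integer occurs $O(1)$ times. Let $0\le\gamma_i\le1$, and let $J_i\subset[z_0,Z]$ be non-empty intervals with $a_iJ_i\subset[2X,4X]$. Put
$$\psi(n)=\sum_i\gamma_i\sum_{p\in J_i}\1_{n=a_ip},\qquad\sigma(t)=\sum_i\frac{\gamma_i\1_{J_i}(t/a_i)}{a_i\log(t/a_i)}.$$
Then $\sigma$ has total variation $O(1)$, and for every residue class $b\bmod r$,
$$\sum_{n\equiv b\ (r)}g(n)\big(\psi(n)-\sigma(n)\Lambda_Q(n)\big)\ll XQ^{-1/100}.$$
\end{Lem}

\begin{proof}
The variation is $\ll\sum_i1/(a_iL)\ll1$. Put $\psi'=\sigma\Lambda_Q$. Detect the class by additive characters, and use Cauchy's inequality with $\int_\T|\hat h|^2\ll X$. It remains to show that
\begin{equation}\label{goal}
\int_\T|\hat\psi(\alpha)-\hat\psi'(\alpha)|^2|G(\beta-\alpha)|^2d\alpha\ll XQ^{-1/50}
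\end{equation}
for every $\beta$. We have
$$\hat\psi'(\alpha)=\sum_{q\le Q}\frac{\mu(q)}{\phi(q)}\sum_{\substack{c\bmod q\\(c,q)=1}}\hat\sigma(\alpha-c/q),\qquad\hat\sigma(\theta)\ll\|\theta\|^{-1}.$$
Hence $\int_{\mathfrak n}|\hat\psi'|^2\ll X/Q$. At a point $c/q+\theta$ of $\mathfrak N$, the same formula shows that $\hat\psi'$ equals $\frac{\mu(q)}{\phi(q)}\int\sigma(t)e(t\theta)\,dt+O(Q^3)$. Since $(a_i,q)=1$, applying (\ref{qrh}) to the variable $p$ gives the same main term for $\hat\psi$, with error $O(XLQ^4z_0^{-1/9})=O(XQ^{-7})$. The measure of $\mathfrak N$ is $O(Q^5/X)$, so its contribution to (\ref{goal}) is acceptable.

It remains to treat $\hat\psi$ on $\mathfrak n$. Put $\Delta=Q^{-1/30}$, and divide $[z_0,Z]$ into $O(L/\Delta)$ intervals of relative length at most $\Delta$. Replace each $J_i$ by the union of those intervals which it contains. The change in $\psi$ is $O(1)$ pointwise, since a $z_0$-rough $n\le4X$ has $O(1)$ divisors. Its sum is $\ll\sum_i\Delta X/a_i\ll\Delta XL$. What is left is a sum of $O(L/\Delta)$ functions of the kind in Lemma \ref{sparse}. Thus
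$$\int_{\mathfrak n}|\hat\psi(\alpha)|^2|G(\beta-\alpha)|^2d\alpha\ll\Delta XL+\Delta^{-2}L^2XQ^{-1/10}\ll XQ^{-1/50}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\CC$ be the set of Chen's primes congruent to $5$ modulo $6$. For $w<t\le R$, let
$$s^\pm_{R,t}(n)=\sum_{d\mid n}\lambda^\pm_{R,t}(d)$$
be Rosser's upper and lower bound sieves of level $R$ for the primes in $[w,t)$. For the lower bound we require $t^2\le R$. The weight $\lambda^\pm_{R,t}(d)$ is $\mu(d)$ or $0$. If $d=p_1\cdots p_k$ lies in its support, with $p_1>\dots>p_k$, then
\begin{equation}\label{support}
p_1\cdots p_{j-1}p_j^2\le R\qquad(1\le j\le k).
\end{equation}
Suppose that $\log t\asymp\log R\asymp L$, and put $s=\log R/\log t$. By \cite{Iw} and Mertens' theorem,
\begin{equation}\label{linear}
\sum_d\frac{\lambda^+_{R,t}(d)}{\phi(d)}\le\frac{e^{-\gamma}F(s)+o(1)}{V(w)\log t},\qquad
\sum_d\frac{\lambda^-_{R,t}(d)}{\phi(d)}\ge\frac{e^{-\gamma}f(s)+o(1)}{V(w)\log t}.
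\end{equation}
Here $\gamma$ is Euler's constant, and $F,f$ are the functions of the linear sieve. Put $j(s)=\int_2^{s-1}u^{-1}\log(u-1)\,du$ for $s\ge3$, and $j(s)=0$ for $s<3$. Then
\begin{align*}
sF(s)&=2e^\gamma(1+j(s))&&(1\le s\le5),\\
sf(s)&=2e^\gamma\Big(\log(s-1)+\int_3^{s-1}j(u)\frac{du}u\Big)&&(4\le s\le6).
\end{align*}

\begin{Lem}\label{model}
Let $I\subset[X,2X]$ and $\nu_I=\nu\1_I$. There are a function $h^-\le\1_{\CC\cap I}$, supported on $I$, and a number $\kappa$ with $L^{-1}\ll\kappa\ll L^C$, such that $u=h^--\kappa\nu_I$ satisfies
$$\sup_{\alpha\in\T}|\hat u(\alpha)|\ll HL^{-A},\qquad\sup_{m\in\mathbb Z}\Big|\sum_nu(n)\nu(m-n)\Big|\ll HL^{-A}.$$
\end{Lem}

\begin{proof}
Let $l\le3X$ be squarefree and $z$-rough, with at least three prime factors. We claim that
\begin{equation}\label{chen}
1-\frac12\sum_{p\mid l,\ z\le p<y}1-\Psi(l)\le0.
\end{equation}
This is clear if two prime factors of $l$ are below $y$. Otherwise $l$ has exactly three prime factors, because $zy^3>3X$. Then $\Psi(l)\ge1/2$ if one of them is below $y$, and $\Psi(l)\ge1$ if none is. This proves the claim.

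For $n\in I$, define $h^-(n)$ to be
$$\nu(n)\1_\P(n)\Big(s^-_{D,z}(n+2)-\frac12\sum_{\substack{p\mid n+2\\z\le p<y}}s^+_{D/p,z}(n+2)\Big)-\nu(n)\Psi(n+2)s^+_{D,\sqrt D}(n)-\iota(n),$$
where $\iota(n)$ indicates that $p^2\mid n+2$ for some $p\ge z$. By (\ref{chen}) we have $h^-\le\1_{\CC\cap I}$. The term $\iota$ has sum $O(H/z)$ and may be ignored. Put
$$\kappa=\frac{\delta(\1_\P)}{V(w)}\bigg(\sum_d\frac{\lambda^-_{D,z}(d)}{\phi(d)}-\frac12\sum_{z\le p<y}\sum_d\frac{\lambda^+_{D/p,z}(d)}{\phi(pd)}\bigg)-\frac{\delta(\Psi)}{V(w)}\sum_d\frac{\lambda^+_{D,\sqrt D}(d)}{\phi(d)}.$$
In the term containing $\Psi$ we always take $n+2\in I+2$ as the variable. The second estimate of the lemma is then Lemma \ref{major} with $q=1$ and $\theta=0$. For $\alpha\in\mathfrak M$, the first estimate follows from Lemma \ref{major} on splitting into classes modulo $q$.

For $\alpha\in\mathfrak m$, note that $\1_\P$ and $\Psi$ are supported on $w$-rough numbers. So we need only pre-sieve the other member of the pair $n,n+2$ by the odd primes below $w$, and we do so at level $X^\epsilon$. The resulting moduli are $rpd$, where $r\le X^\epsilon$, $p$ is $1$ or a prime in $[z,y)$, and $d$ satisfies (\ref{support}) with $R=D/p$. Let $X^{0.305}\le Y\le D$, so that $p\le Y$. Distribute the prime factors of $d$, in decreasing order, between two factors $d'\le Y/p$ and $d''\le D/Y$. By (\ref{support}), each prime fits into at least one of them. The factorization $(pd')(rd'')$ shows that $rpd$ is flexible. Hence Lemma \ref{minor} gives $\hat u(\alpha)\ll HL^{-A}$.

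Finally, (\ref{linear}) and the prime number theorem yield
$$\kappa\ge\frac{2}{\vartheta V(w)^2L^2}\Big(c_1-\frac{c_2}2-c_3-O(\epsilon)\Big),$$
where $\vartheta=19/40$ and, by numerical integration,
\begin{align*}
c_1&=\log3.75+\int_3^{3.75}j(u)\frac{du}u>1.3288,\\
c_2&=\int_{0.1}^{0.3}\frac{\vartheta\,(1+j(4.75-10t))}{t(\vartheta-t)}\,dt<1.8900,\\
c_3&=\frac12\int_{0.1}^{0.3}\log\frac{0.7-t}{0.3}\,\frac{dt}{t(1-t)}+\int_{0.3}^{1/3}\log\frac{1-2t}t\,\frac{dt}{t(1-t)}<0.3817.
\end{align*}
Thus $c_1-c_2/2-c_3>0.002$. Since $V(w)^{-2}\asymp L$, we get $\kappa\gg L^{-1}$ when $\epsilon$ is small.
\end{proof}

If $m\equiv4\pmod 6$, the integers $n$ with $\nu(n)\nu(m-n)=1$ have density at least
\begin{equation}\label{local}
\frac16\prod_{5\le p<w}(1-4/p)\gg L^{-2}.
\end{equation}
Also, Lemma \ref{model} with $\alpha=0$ and (\ref{count}) give
\begin{equation}\label{many}
|\CC\cap I|\gg HL^{-2}.
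\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x_0$ be large, and take $X=2x_0/3$, $I=[x_0-H/2,x_0+H/2]$ and $h=\1_{\CC\cap I}$. Write $*$ for additive convolution. Since $h$ and $\kappa\nu_I$ are non-negative,
\begin{align*}
h*h\ge h^-*h&=\kappa\nu_I*h+u*h\\
&\ge\kappa\nu_I*h^-+u*h=\kappa^2\nu_I*\nu_I+u*(\kappa\nu_I+h).
\end{align*}
Let $m\equiv4\pmod 6$ and $|m-2x_0|\le H/2$. By (\ref{count}) and (\ref{local}), we have $\kappa^2\nu_I*\nu_I(m)\gg HL^{-4}$. By Parseval's identity and Lemma \ref{model},
$$\sum_m|u*(\kappa\nu_I+h)(m)|^2\ll H^3L^{-A-8}.$$
So all but $O(HL^{-A})$ of these $m$ are sums of two elements of $\CC\cap I$. Covering $[x,x+x^{39/40}]$ by $O(1)$ such ranges proves the second assertion.

For the first assertion take $x_0=n/3$. If $p_3\in\CC\cap I$, then $m=n-p_3$ satisfies $m\equiv4\pmod6$ and $|m-2x_0|\le H/2$. By (\ref{many}), some such $m$ is not exceptional.
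\end{proof}

\section{Proof of Theorem \ref{T2}}

Suppose that all elements of $E$ are congruent to $4$ modulo $6$, and take $h=\1_{\CC\cap[X,2X]}$ in (\ref{gdef}). Sum the second estimate of Lemma \ref{model} over disjoint intervals $I$. By (\ref{count}) and (\ref{local}),
$$\mathcal A:=\sum_ng(n)\nu(n)=\frac1K\sum_{m\in E}\sum_ph(p)\nu(m-p)\gg XL^{-3}.$$
Put
$$z_1=Q^{\eta/400},\qquad g^*(n)=g(n)\nu(n)\rho(n+2,z_1),\qquad\mathcal Z=\frac{\mathcal A\,V(z_1)}{V(w)^2L}.$$
Our aim is to find a prime in the support of $g^*$. In this section the constants in $O(\eta)$ and $O(e^{-1/\eta})$ are absolute. Write $\langle\Phi\rangle=\frac L{2X}\sum_{2X\le n\le4X}\Phi(n)$ and $\zeta=1/6-\eta$, and let $\omega$ be Buchstab's function.

\begin{Lem}\label{harman}
Let $c_d$ be real numbers with $|c_d|\le7$, supported on $Z$-rough $d\le X^{7/12-2\eta}$. Put $\Phi(n)=\rho(n,Z)\sum_{d\mid n}c_d$. Then
$$\sum_ng^*(n)\Phi(n)=\mathcal Z\big(\langle\Phi\rangle+O(\eta)\big).$$
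\end{Lem}

\begin{proof}
By linearity we may assume that $0\le c_d\le1$. The sum $\sum c_d/d$ is bounded absolutely. With $s_d=1-(\log d)/L$, Buchstab's asymptotic formula for rough numbers gives
\begin{equation}\label{mean}
\langle\Phi\rangle=\sum_d\frac{c_d}d\,\frac{\omega(s_d/\zeta)}\zeta+o(1).
\end{equation}
By Buchstab's identity, $\Phi=\Phi_0-\psi$ on $[2X,4X]$, where
$$\Phi_0(n)=\rho(n,z_0)\sum_{d\mid n}c_d,\qquad\psi(n)=\sum_{\substack{dlp=n\\z_0\le p<Z}}c_d\,\rho(l,p).$$

For each $d$, sift the sequence $g(n)\nu(n)$, $d\mid n$, removing the primes of $[w,z_0)$ from $n$ and those of $[w,z_1)$ from $n+2$. We use the fundamental lemma at level $X^\eta=z_0^{1/\eta}$, and Lemma \ref{typeI} bounds the remainders. The sieve density is asymptotic to $V(z_0)V(z_1)/V(w)^2$, and the relative error is $O(e^{-1/\eta})$. Thus
\begin{equation}\label{first}
\sum_ng^*(n)\Phi_0(n)=\mathcal Z\Big(\frac{e^{-\gamma}}{\eta^2}\sum_d\frac{c_d}d+O(\eta)\Big).
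\end{equation}

The restriction of $\psi$ to $[2X,4X]$ has the form required in Lemma \ref{typeII}, with $a_i=dl$. Its density is
$$\sigma(t)=\sum_{\substack{d,l\\ z_0\le t/dl<Z}}\frac{c_d\,\rho(l,t/dl)}{dl\log(t/dl)}=\frac{\sigma_0+o(1)}L\qquad(2X\le t\le4X),$$
again by Buchstab's formula, where
$$\sigma_0=\sum_d\frac{c_d}d\int_{\eta^2}^\zeta\omega\Big(\frac{s_d}v-1\Big)\frac{dv}{v^2}
=\sum_d\frac{c_d}d\Big(\frac{\omega(s_d/\eta^2)}{\eta^2}-\frac{\omega(s_d/\zeta)}\zeta\Big).$$
Put $R=Q^{1/400}$ and $s^\pm=s^\pm_{R,z_1}$. As $g\nu\psi\ge0$, the sum $\sum g^*\psi$ lies between the two sums $\sum_ng\nu\psi(n)s^\pm(n+2)$. Pre-sieve $\nu$ at level $R$, apply Lemma \ref{typeII} to the resulting $O(R^2X^{o(1)})$ residue classes, and undo the pre-sieving. This replaces $\psi$ by $\sigma\Lambda_Q$ with error $O(XL^{-A})$. Because of the factor $\nu$, only $w$-rough $k$ contribute to $\Lambda_Q$. By Lemma \ref{typeI}, the two sums equal
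$$\sum_{\substack{k\ w\text{-rough}\\(k,d)=1}}\frac{\ell_k\lambda^\pm_{R,z_1}(d)}{kd}\ \sum_ng\nu\sigma(n)+O(XL^{-A}).$$
Dropping the condition $(k,d)=1$ changes the first factor by $O(L^C/w)$. By M\"obius inversion and Rankin's trick,
$$\sum_{k\ w\text{-rough}}\frac{\ell_k}k=\sum_{\substack{q\le Q\\p\mid q\Rightarrow p<w}}\frac{\mu^2(q)}{\phi(q)}=\frac{1+o(1)}{V(w)}.$$
Moreover $\sum_d\lambda^\pm_{R,z_1}(d)/d=(1+O(e^{-1/\eta}))V(z_1)/V(w)$. Hence $\sum g^*\psi=\mathcal Z(\sigma_0+O(\eta))$. Subtract this from (\ref{first}), and use (\ref{mean}) together with $\omega(v)=e^{-\gamma}+O(e^{-v})$.
\end{proof}

\begin{Lem}\label{minorant}
There is a function $\Phi$ as in Lemma \ref{harman} such that $\Phi(n)\le\1_\P(n)$ for squarefree $n\in[2X,4X]$, and $\langle\Phi\rangle\ge0.03-O(\eta)$.
\end{Lem}

\begin{proof}
Let $n\in[2X,4X]$ be squarefree and $Z$-rough, so that it has at most six prime factors. Put $\mu^*(n)=\sum_{d\mid n,\,d<\sqrt n}\mu(d)$. Its values are as follows.
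\begin{itemize}
\item If $n$ is prime, then $\mu^*(n)=1$.
\item If $n$ has an even number of prime factors, then $\mu^*(n)=0$, by the symmetry $d\mapsto n/d$.
\item If $n$ has three prime factors, then $\mu^*(n)=-2$ when all are below $\sqrt n$, and $\mu^*(n)=0$ otherwise.
\item If $n$ has five prime factors, then $\mu^*(n)=6-2k$, where $k$ is the number of triples of them with product below $\sqrt n$.
\end{itemize}
In the last case $k>0$ forces three prime factors into $[Z,X^{1/6+3\eta}]$, which happens for $O(\eta X/L)$ integers $n$.

For $Z$-rough $d$, let $c'_d=1$ if $\mu(d)=1$ and $d\le\sqrt X$, and let $c'_d=-1$ if $\mu(d)=-1$ and $d\le2\sqrt X$. Put $c'_d=0$ in all other cases. Then $\Phi'(n)=\rho(n,Z)\sum_{d\mid n}c'_d$ is at most $\mu^*(n)$. Equality holds unless $n$ has a divisor in $[\sqrt X,2\sqrt X]$, and this happens for $O(X/L^2)$ of our $n$. By the prime number theorem, $\langle\Phi'\rangle\ge1-2c_4-O(\eta)$, where
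$$c_4=\int_{1/3}^{5/12}\log\frac t{1-2t}\,\frac{dt}{t(1-t)}+\int_{5/12}^{1/2}\log(5-6t)\frac{dt}{t(1-t)}<0.421.$$

It remains to correct for the products of five primes. Let $\mathcal D$ consist of the numbers
\begin{align*}
&pp'p''\le X^{7/12-2\eta}&&\text{with }Z\le p<p'<p'',\\
&pp'&&\text{with }X^{7/36-\eta}\le p<p'\le X^{5/24+2\eta}.
\end{align*}
Let $n=p_1\cdots p_5$ with $p_1<\dots<p_5$. If $p_1p_2p_3\notin\mathcal D$, then $p_3^3>X^{7/12-2\eta}$ and $p_4^2\le4X^{5/12+2\eta}$, so $p_3p_4\in\mathcal D$. Therefore $c_d=c'_d-6\cdot\1_{\mathcal D}(d)$ gives $\Phi\le\1_\P$ on squarefree $n$.

Up to $O(\eta)$, the exponents of the ordered triples in $\mathcal D$ fill a region of volume $12^{-3}/36$ on which $1/(t_1t_2t_3)\le6^3$. Hence
$$\sum_{d\in\mathcal D}\frac1d\le\frac1{288}+\frac12\log^2\frac{15}{14}+O(\eta)<0.0059+O(\eta).$$
Since $\omega(v)\le0.6$ for $v\ge2$, formula (\ref{mean}) gives
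$$\langle\Phi\rangle\ge1-0.842-6\cdot3.6\cdot0.0059-O(\eta)\ge0.03-O(\eta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a sufficiently small $\eta$. Only $O(X/Z)$ of the $Z$-rough integers up to $4X$ are not squarefree. So Lemmas \ref{harman} and \ref{minorant} give $\sum_pg^*(p)\ge\mathcal Z/50>0$ for large $X$. Thus some $m\in E$ equals $p_2+p_3$, where $p_2\in\CC$, $p_3$ is prime and $p_3+2$ is $z_1$-rough. In particular $p_3\in\P_{k_0}^{(2)}$ with $k_0=\lceil40000\eta^{-3}\rceil$.

The set $E$ was an arbitrary set of $\lceil X^{1/6}\rceil$ integers $m\equiv4\pmod6$ in $[4X,5X]$. Hence this interval contains at most $X^{1/6}$ exceptions, and summing over a geometric sequence of values of $X$ proves the first assertion.

If $n\equiv3$ and $p_1\equiv5\pmod 6$, then $n-p_1\equiv4\pmod 6$, which gives the second assertion. The last one follows because, by (\ref{many}), the set $\CC$ has $\gg t/(\log t)^2$ elements up to $t$.
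\end{proof}

\end{document}
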